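# Krichever–Novikov bases and the critical strip on all stable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlichenmaier and Sheinman identified the tangent space of the moduli space at a generic smooth pointed curve with a subspace of the critical strip of the almost-graded Krichever–Novikov (KN) vector field algebra. We extend the almost-grading and this identification to all stable curves, algebraically in families. The classical KN bases cannot be used for this: in positive genus, the set of curves on which they exist has empty interior. We allow extra poles at the reference point. On every open set of moduli at least $g$ are needed. For irreducible curves $3g-1$ always suffice, and $g$ suffice if there are at least $2g$ marked points. For one-parameter families we determine the exact number in all cases.

## 1. Introduction

### 1.1. Known results

Let $C$ be a smooth curve of genus $g$ with marked points $P_1,\dots,P_N$ and a reference point $P_\infty$. Krichever and Novikov [KN] for $N=1$, and Schlichenmaier for all $N$ (see [S1]), constructed dual bases $f^\lambda_{n,p}$ of the $\lambda$-differentials with poles only at these points. The points must be generic. The bases are fixed by prescribing orders at the marked points and, apart from finitely many $n$,

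$$\operatorname{ord}_{P_\infty}f^\lambda_{n,p}=-N(n+1-\lambda)+(2\lambda-1)(g-1).\tag{1}$$

They make the vector field algebra $\mathcal L=\bigoplus\mathcal L_n$ almost-graded. The main theorem of Schlichenmaier and Sheinman [SS1, Theorem 4.5] states that, for $g\ge2$ and at a generic point,

$$T\mathcal M_g\cong\mathcal L^*_{(0)},\qquad T\mathcal M_{g,N}\cong\mathcal L^*_{(0)}\oplus\mathcal L_{-1},\qquad T\mathcal M^{(1)}_{g,N}\cong\mathcal L^*_{(0)}\oplus\mathcal L_{-1}\oplus\mathcal L_0.\tag{2}$$

Here $\mathcal L^*_{(0)}$ lies in a bounded range of degrees, the *critical strip*, and $\mathcal M^{(1)}_{g,N}$ includes 1-jets of coordinates. Their sequel [SS2] obtains a projectively flat Knizhnik–Zamolodchikov (KZ) connection, again generically. Schlichenmaier [S2, §3] posed the problem of extending the construction to the whole moduli space, including its boundary. I know of no solution in the literature.

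Two related facts are known and are not claimed here.

* Without any almost-grading, the description of tangent spaces by vector fields is classical, as is the projectively flat logarithmic connection on stable curves [BS, TUY, L].
* On one fixed smooth curve, genericity can be avoided by bounded changes of the orders (1). For $N=1$ these changes are recorded by Pflueger's transmission permutation [P]. They jump from curve to curve, so they do not give bases in families.

The difficulty is to choose infinitely many basis elements that are regular on one common open set of moduli and obey one bound for all degrees.

### 1.2. Setting

Let $B=\operatorname{Spec}R$ be of finite type over $\mathbb C$. Let $C\to B$ be a flat projective family of connected nodal curves of genus $g$, with relative dualizing sheaf $\omega$. Let $S=P_1+\dots+P_N$, with $N\geq 1$, and $Q$ be sums of sections of the smooth locus, all these sections being disjoint. Fix formal coordinates $z_p$ along the $P_p$. Only their 1-jets enter the definition of the bases.

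We call these data a *marked family* in either of two cases.

* **Type I.** All fibres are irreducible and $Q=P_\infty$ is one section. Put $s=N$ and $c_\lambda=-\lambda N-(2\lambda-1)(g-1)$.
* **Type II.** The divisors $S$ and $Q$ have the same positive degree on every component of every fibre. Put $s=1$ and $c_\lambda=-\lambda$.

Type I contains the setting of [SS1].

Every point of $\overline{\mathcal M}_{g,n}$ has an affine étale neighbourhood carrying a marked family. To see this, add an auxiliary marked point on each unmarked component. Then add $P_\infty$ if the curve is irreducible. Otherwise add, for each $P_p$, one point of $Q$ on the same component. These points extend to sections étale-locally, and both types are defined by open conditions.

For $\lambda\in\mathbb Z$ put

$$V=V^\lambda=\Gamma\big(C\setminus(S\cup Q),\omega^\lambda\big),\qquad E_{n,m}=E^\lambda_{n,m}=\omega^\lambda\big(-(n-\lambda)S+(m+c_\lambda)Q\big).$$

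The module $V$ has a decreasing filtration by order along $S$ and an increasing filtration by pole order along $Q$:

$$F^n=\Gamma(C\setminus Q,E_{n,m}),\qquad G_m=\Gamma(C\setminus S,E_{n,m}).$$

The KN pairing of $V^\lambda$ with $V^{1-\lambda}$ is $\langle f,h\rangle=\sum_p\operatorname{res}_{P_p}(fh)$. Write $\mathcal A=V^0$ and $\mathcal L=V^{-1}$, and let $\mathcal A_-$ and $\mathcal L_-$ consist of the elements regular along $Q$.

**Definition.** A *KN basis of weight $\lambda$ and defect $\le\delta$* is an $R$-basis $(f_{n,p})_{n\in\mathbb Z,\,1\le p\le N}$ of $V^\lambda$ with the following properties.

* **(K1)** At $P_q$ we have $f_{n,p}=(\delta_{pq}+O(z_q))\,z_q^{\,n-\lambda}dz_q^\lambda$.
* **(K2)** The span $U_n$ of the $f_{k,p}$ with $k<n$ satisfies $G_{ns-\delta}\subset U_n\subset G_{ns+\delta}$.

In type I, prescription (1) places $f_{n,p}$ in $G_{(n+1)N}$. Thus (K2) allows $\delta$ more poles at $P_\infty$ than (1), both for the basis and for its dual (Lemma 7). A KN basis restricts to a KN basis on every fibre.

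Write $A_{n,p}=f^0_{n,p}$, $e_{n,p}=f^{-1}_{n,p}$ and $\omega^{n,p}=f^1_{-n,p}$. Let $V_n$ be the span of the $f_{n,p}$ for fixed $n$, and write $\mathcal L_n$ for it when $\lambda=-1$.

### 1.3. New results

**Theorem 1 (almost-gradings in families).** Every marked family has KN bases of all weights with

$$\langle f^\lambda_{n,p},f^{1-\lambda}_{-m,q}\rangle=\delta_{nm}\delta_{pq}.$$

For each $\lambda$ there are $w_0,w_1$, independent of $n$ and $m$, such that

$$A_{n,p}f_{m,q}-\delta_{pq}f_{n+m,p}\in\bigoplus_{j=1}^{w_0}V_{n+m+j},$$

$$e_{n,p}\cdot f_{m,q}-\delta_{pq}(m+\lambda n)f_{n+m,p}\in\bigoplus_{j=1}^{w_1}V_{n+m+j}.$$

In type I the defect can be taken to be $\delta=0$ for $g=0$, and for $g\ge1$

$$\delta=\delta(g,N):=g+N\left\lfloor\frac{2g-1}{N}\right\rfloor\le 3g-1.$$

One can then take $w_0=1+\lceil(g-1+3\delta)/N\rceil$ and $w_1=2+\lceil(3g-2+3\delta)/N\rceil$.

For an effective divisor $D=\sum k_pP_p$, put $\mathcal L(-D)=\Gamma(C\setminus Q,\omega^{-1}(-D))$. Let

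$$\theta_D:\mathcal L\to H^1(C,\omega^{-1}(-D))$$

be the Čech map. For $I\subset\{1,\dots,N\}$ put $S_I=\sum_{p\in I}P_p$.

We use the following standard form of the Kodaira–Spencer isomorphism [TUY]. If the fibres $(C_b,S_I)$ are stable, then $H^1(C,\omega^{-1}(-S_I))$ is the pull-back to $B$ of the logarithmic tangent bundle of $\overline{\mathcal M}_{g,|I|}$. Replacing $S_I$ by $kS$ gives the same statement for $N$-pointed curves with $(k-1)$-jets of coordinates. At smooth curves these are the ordinary tangent spaces.

**Theorem 2 (the tangent bundle at every stable curve).** Take a marked family with all $(C_b,S_I)$ stable, and the bases constructed in Theorem 1. Let $\delta$ be the defect bound in weight $-1$, and let $t\ge1$ be an integer with $ts\ge c_{-1}+\delta$. There is a projective submodule

$$\Sigma\subset\bigoplus_{n=-t}^{-2}\mathcal L_n\oplus\bigoplus_{p\in I}Re_{-1,p}$$

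of rank $3g-3+|I|$ with the following properties.

1. We have $\mathcal L=\mathcal L_-\oplus\Sigma\oplus\mathcal L(-S_I)$, and $\theta_{S_I}$ restricts to an isomorphism on $\Sigma$.
2. For every $k\ge1$, the same holds with $kS$ in place of $S_I$ and with $\Sigma$ replaced by
$$\Sigma_k=\Sigma\oplus\bigoplus_{p\notin I}Re_{-1,p}\oplus\bigoplus_{n=0}^{k-2}\mathcal L_n.$$
3. In type I with $I=\emptyset$, the elements of $\Sigma$ have poles of order at most $4g-3$ at $P_\infty$. No smaller bound works for all smooth curves.

Taking $I=\emptyset$ and $k=1,2$ gives (2), as isomorphisms of vector bundles, at all stable curves. The theorem also covers $g=0$ and $g=1$.

**Theorem 3 (extra poles are needed everywhere).** Let $g\ge1$ and $\lambda\in\mathbb Z$. Let $W\subset\mathcal M_{g,N+1}$ be nonempty and open in the classical topology.

1. For every $n$ with $|n|$ large enough, $E^\lambda_{n,nN-g+1}$ is trivial on some curve in $W$. Such a curve has no KN basis of weight $\lambda$ and defect $<g$.
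2. On some curve in $W$, no dual bases of weights $0$ and $1$ satisfying (K1) obey (1) for all but finitely many $n$.
3. If $N$ divides $2g-1$, no holomorphic family of KN bases of weight $\lambda$ over $W$ has defect $\le g$.

Thus $\delta(g,N)$ is optimal on every open set when $N\ge2g$, where it equals $g$. It is also optimal for $g=1$ and all $N$. Part 2 shows that "generic" in the classical construction cannot mean "on a dense open set" when all degrees are required at once.

**Theorem 4 (the exact defect in one-parameter families).** For $g\ge1$ put

$$\delta_1(g,N)=\begin{cases}g+1&\text{if $N$ is odd and }N<2g,\\ g&\text{otherwise.}\end{cases}$$

Every type I family over a smooth affine curve has dual KN bases of all weights with defect $\le\delta_1(g,N)$. For every $g\ge 1$, $N$ and $\lambda$, some such family has no KN basis of weight $\lambda$ with smaller defect.

Section 6 applies these results to the KZ equations. I do not determine the optimal defect when $g\ge2$, $N<2g$ and the base has dimension at least two. In that case it lies between $\delta_1(g,N)$ and $\delta(g,N)$.

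## 2. Proof of Theorem 1

The divisors $S$ and $Q$ are relatively ample, so $C\setminus S$ and $C\setminus Q$ are affine. Hence

$$H^0(C,E_{n,m})=F^n\cap G_m,\qquad H^1(C,E_{n,m})=V/(F^n+G_m).$$

Taking leading coefficients identifies $F^n/F^{n+1}$ with $R^N$. Also $V=\bigcup F^n=\bigcup G_m$.

**Lemma 5.** For each $\lambda$ there is an integer $a\ge0$ with the following properties. In type I one can take $a=g$.

1. If $m\le ns-a$, then $F^n\cap G_m=0$ and $V/(F^n\oplus G_m)$ is finitely generated and projective.
2. If $m\ge ns+a$, then $F^n+G_m=V$.

*Proof.* In type I, the degree of $E_{n,m}$ on a fibre is $g-1+m-nN$. It is negative in case 1 and exceeds $2g-2$ in case 2.

In type II, the degree on a component $Y$ is $\lambda\deg_Y\omega+(m-n)\deg_YS$. The numbers $\deg_Y\omega$ are bounded and $\deg_YS\ge1$. For large $a$, this degree is therefore negative in case 1 and exceeds $\deg_Y\omega$ in case 2.

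So on every fibre, $H^0$ vanishes in case 1 and $H^1$ vanishes in case 2. The cohomology of $E_{n,m}$ is computed, compatibly with base change, by a map between two finitely generated projective modules. In case 1 this map is injective on all fibres, hence split injective. In case 2 it is surjective. ∎

**Lemma 6.** KN bases of defect $\le\delta$ correspond to increasing chains of submodules $(U_n)_{n\in\mathbb Z}$ satisfying

$$V=U_n\oplus F^n,\qquad G_{ns-\delta}\subset U_n\subset G_{ns+\delta}.$$

*Proof.* For a KN basis, (K1) gives $V=U_n\oplus F^n$.

Conversely, given a chain, put $V_n=F^n\cap U_{n+1}$. Then $F^n=V_n\oplus F^{n+1}$ and $U_{n+1}=U_n\oplus V_n$. So for $n<k$,

$$F^n\cap U_k=V_n\oplus\dots\oplus V_{k-1}.$$

Every element of $V$ lies in such an intersection. Therefore $V=\bigoplus V_n$ and $U_k=\bigoplus_{n<k}V_n$. Define the $f_{n,p}$ as the standard basis of $V_n\cong F^n/F^{n+1}=R^N$. ∎

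**Lemma 7.** A KN basis of weight $\lambda$ and defect $\le\delta$ has a dual KN basis of weight $1-\lambda$ and defect $\le\delta$.

*Proof.* Use primes for weight $1-\lambda$. Since $c_\lambda+c_{1-\lambda}=-s$, we have

$$\omega\otimes E_{n,m}^{-1}=E'_{1-n,\,s-m}.\tag{3}$$

The residue theorem gives

$$\langle G_m,G'_{m'}\rangle=0\quad\text{if }m+m'\le s.\tag{4}$$

The functional taking the coefficient of $f_{n,p}$ vanishes on $F^{n+1}+G_{ns-\delta}$. It is therefore a functional on $H^1(C,E_{n+1,ns-\delta})$. Relative Serre duality identifies $\operatorname{Hom}_R(H^1(C,E),R)$ with $H^0(C,\omega\otimes E^{-1})$ through the residue pairing. By (3), our functional is the pairing with an element

$$f'_{-n,p}\in F'^{\,-n}\cap G'_{(1-n)s+\delta}.\tag{5}$$

For $h\in F'^{\,-n}$, the value $\langle f_{n,q},h\rangle$ is the leading coefficient of $h$ at $P_q$. This proves (K1) for the $f'$. It also shows that an element orthogonal to $V$ lies in every $F'^{\,k}$, and so vanishes by Lemma 5.

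For any $h\in V'$, the product $f_{n,p}h$ is regular along $S$ when $n\gg0$, and along $Q$ when $n\ll0$. So only finitely many $\langle f_{n,p},h\rangle$ are nonzero. The difference $h-\sum\langle f_{n,p},h\rangle f'_{-n,p}$ is orthogonal to $V$, hence zero. Thus the $f'$ span $V'$, and they are independent by duality.

Finally, (5) gives $U'_n\subset G'_{ns+\delta}$. If $h\in G'_{ns-\delta}$ and $k\ge n$, then $f_{-k,p}\in G_{(1-k)s+\delta}$ is orthogonal to $h$ by (4). Hence $h\in U'_n$. ∎

**Construction of the bases.** By Lemma 7 it suffices to treat $\lambda\le0$. Put $r=\max(1,\lceil2a/s\rceil)$.

First let $n\equiv\lambda\pmod r$. By Lemma 5, the map

$$G_{ns+a}\longrightarrow V/(F^n\oplus G_{ns-a})$$

is a surjection onto a projective module. Choose a splitting, and let $U_n$ be the sum of its image and $G_{ns-a}$. Then

$$V=U_n\oplus F^n,\qquad G_{ns-a}\subset U_n\subset G_{ns+a}.\tag{6}$$

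These choices are independent of each other, and none requires shrinking $B$. They are automatically nested, because $rs\ge2a$ gives

$$U_n\subset G_{ns+a}\subset G_{(n+r)s-a}\subset U_{n+r}.$$

Now we fill in the remaining indices. For $n\le j<n+r$ we have $F^j=(F^j\cap U_{n+r})\oplus F^{n+r}$. So the free module $F^j/F^{j+1}$ lifts to a submodule $V_j\subset F^j\cap U_{n+r}$, and

$$F^j=V_j\oplus\dots\oplus V_{n+r-1}\oplus F^{n+r}.$$

For $n<j<n+r$ put $U_j=U_n\oplus V_n\oplus\dots\oplus V_{j-1}$. Then $V=U_j\oplus F^j$ and $U_n\subset U_j\subset U_{n+r}$.

Lemma 6 and (6) now give a KN basis of defect $\le a+(r-1)s$. In type I this number is $\delta(g,N)$ for $g\ge1$, and $0$ for $g=0$.

**The almost-grading.** The map $\Omega_{C/B}\to\omega$ makes sections of $\omega^{-1}$ act as derivations, also at the nodes. If $D$ is a local generator of $\omega^{-1}$ and $\eta$ is its dual, the Lie derivative is

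$$(fD)\cdot(h\eta^\lambda)=(f\,Dh+\lambda h\,Df)\,\eta^\lambda.$$

This does not depend on $D$. By (K1), both products in Theorem 1 lie in $F^{n+m}$ and have the stated leading terms.

Let $\delta$ bound the defects in weights $0$, $-1$ and $\lambda$. Counting poles along $Q$ shows that the products lie in $G_{(n+m+2)s+2\delta+c}$. Here $c=c_0$ for multiplication and $c=c_{-1}+1$ for the Lie derivative. By (K2), this module lies in $U_{n+m+w+1}$ whenever

$$w\ge1+(3\delta+c)/s.$$

In type I, $c_0=g-1$ and $c_{-1}+1=N+3g-2$, which gives the stated $w_0$ and $w_1$. ∎

## 3. Proof of Theorem 2

By the Čech description, $\theta_D$ is surjective with kernel $\mathcal L_-+\mathcal L(-D)$.

Stability means that $\omega^{-1}(-S_I)$ has negative degree on every component of every fibre. As in Lemma 5, it follows that $\mathcal L_-\cap\mathcal L(-S_I)=0$ and that $H^1(C,\omega^{-1}(-S_I))$ is projective. Its rank is $3g-3+|I|$ by Riemann–Roch.

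By (K2) and (K1),

$$U_{-t}\subset G_{-c_{-1}}=\mathcal L_-,\qquad \mathcal L(-S_I)=F^0\oplus\bigoplus_{p\notin I}Re_{-1,p}.$$

So the finitely generated free module displayed in the theorem surjects onto $H^1(C,\omega^{-1}(-S_I))$. Let $\Sigma$ be the image of a splitting. This proves part 1. Part 2 follows because $\mathcal L(-kS)=F^{k-1}$.

For part 3, apply (6) with $n=\lambda=-1$. It gives $\Sigma\subset U_{-1}\subset G_{g-N}$, so the pole order is at most $g-N+c_{-1}=4g-3$.

To see that this is sharp, let $P_\infty$ be a Weierstrass point of a hyperelliptic curve. Then $\omega^{-1}((4g-4)P_\infty)\cong\omega$ has nonzero $H^1$. This group is the quotient of $H^1(C,\omega^{-1})$ by the classes of all fields with pole order at most $4g-4$ at $P_\infty$. So these fields do not span the tangent space. ∎

## 4. Proof of Theorem 3

We use differentials with imaginary periods, as in [KN, GK]. The periods below are the Betti coordinates of a normal function, whose rank is studied in [ACZ, F]. We prove what we need directly.

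**Part 1.** We work on Teichmüller space, so that $H_1(C,\mathbb Z)$ has a fixed basis. For a divisor $D$ of degree zero, let $\rho_D$ be the unique differential with simple poles, residue divisor $D$ and purely imaginary periods. Let $\beta(D)\in(\mathbb R/\mathbb Z)^{2g}$ be the vector of periods of $\rho_D/2\pi i$.

The map $\beta$ is additive and vanishes exactly on principal divisors. It is the usual continuous trivialization of the family of Jacobians as a family of real tori.

Put $\nu=n-\lambda$, and let $K$ be a canonical divisor. The class of $E_{n,nN-g+1}$ is

$$\lambda\big(K-(2g-2)Q\big)-\nu(S-NQ).\tag{7}$$

Fix a curve in $W$. Put $\rho=\rho_{S-NQ}$ and $\beta_0=\beta(S-NQ)$, and let $Z$ be the finite set of zeros and poles of $\rho$. Choose closed real 1-forms $\eta_1,\dots,\eta_{2g}$ dual to the homology basis. After subtracting exact forms, we may assume that they vanish near $Z$. For $x$ in a small cube $J=[-\varepsilon,\varepsilon]^{2g}$ set

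$$\rho_x=\rho+2\pi i\sum_j x_j\eta_j.$$

The perturbation has compact support in $C\setminus Z$. So for small $\varepsilon$ we have $\operatorname{Re}\rho_x\wedge\operatorname{Im}\rho_x>0$ on $C\setminus Z$. The local primitives of the closed form $\rho_x$ are then the charts of a complex structure, which agrees with the old one near $Z$.

We obtain pointed curves $C_x\in W$ depending continuously on $x$. On $C_x$, the form $\rho_x$ is meromorphic, has the same poles and residues as $\rho$, and has imaginary periods. Hence $\beta(S-NQ)=\beta_0+x$ on $C_x$.

Let $\gamma:J\to\mathbb R^{2g}$ be a continuous lift of the value of $\beta(K-(2g-2)Q)$ on $C_x$. Let $v_\nu\in[0,1)^{2g}$ represent $\nu\beta_0$. For all large $|\nu|$, the map

$$x\longmapsto\big(\lambda\gamma(x)-v_\nu\big)/\nu$$

sends $J$ into itself. By Brouwer's theorem it has a fixed point, and there the class (7) vanishes.

On that curve $F^n\cap G_{nN-g+1}\ne0$. A basis of defect $<g$ would give $G_{nN-g+1}\subset U_n$, contradicting $U_n\cap F^n=0$.

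**Part 2.** By part 1 with $\lambda=0$, the class $S-NQ$ is torsion on some curve in $W$. On that curve, for arbitrarily large $n$, there is a nonzero function

$$h\in F^n\cap G_{nN-g+1}\subset F^n\cap G_{nN}.$$

Suppose bases as in part 2 exist. By (K1), $h$ is a combination of the $A_{k,p}$ with $k\ge n$, with coefficients $\langle h,f^1_{-k,p}\rangle$. For large $n$, all these coefficients vanish by (1) and (4). This is a contradiction.

**Part 3** rests on an inequality that compares two different fibres.

**Lemma 8.** Suppose a family of smooth pointed curves of type I, over a connected complex manifold, has a holomorphic KN basis of defect $\le g$. Let $d\ge1$ and $k=2g-dN\ge1$. Then for all $n$ and all points $b,b'$ of the base,

$$h^0(C_b,E_{n,\,nN-g+k})+h^1(C_{b'},E_{n-d,\,nN-g})\le k.$$

*Proof.* Put $m=nN-g$, so that $m+k=(n-d)N+g$. By (K2), $U_{n-d}\subset G_{m+k}$ and $G_m\subset U_n$. On each fibre we therefore have maps

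$$U_{n-d}\xrightarrow{\ \varphi\ }G_{m+k}/G_m\xrightarrow{\ \psi\ }V/U_n$$

with $\psi\varphi=0$. The middle term is a vector bundle of rank $k$.

Both maps have holomorphic matrix entries. For $\psi$ this holds because, by (K1), coefficients in the basis are computed from Laurent coefficients along $S$ by a unitriangular recursion. Each of the two ranks therefore attains its maximum on a dense open set. At a point where both do, their sum is at most $k$. Hence

$$\operatorname{rk}\psi(b)+\operatorname{rk}\varphi(b')\le k.$$

The space $F^n\cap G_{m+k}$ injects into the image of $\psi$, because $F^n\cap U_n=0$. The space $V/(F^{n-d}+G_m)$ is a quotient of the image of $\varphi$, because $V=U_{n-d}\oplus F^{n-d}$. These are the two cohomology groups in the statement. ∎

To prove part 3, shrink $W$ to a connected chart and take $d=(2g-1)/N$, so that $k=1$. Let $n$ be large. By part 1, $E^\lambda_{n,nN-g+1}$ is trivial at some $b\in W$.

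By (3), the Serre dual of $E^\lambda_{n-d,nN-g}$ is $E^{1-\lambda}_{n',n'N-g+1}$, where $n'=1-n+d$. By part 1 again, this bundle is trivial at some $b'\in W$. Lemma 8 would give $2\le1$. ∎

## 5. Proof of Theorem 4

### 5.1. The upper bound

We start from the filtration $G$ and modify its even and odd terms alternately, in the pattern of the odd–even transposition sort [Kn]. Clifford's inequality bounds the number of rounds. We may assume that $B$ is connected, so $R$ is a Dedekind domain.

A *flag of width $j$* is an increasing sequence of submodules $H_m\subset V$ such that

* each $H_m/H_{m-1}$ is invertible;
* $G_{m-j}\subset H_m\subset G_{m+j}$;
* $H_m/G_{m-j}$ has rank $j$.

Then $V/H_m$ is flat. So for each closed point $b$, the fibre $H_m(b)$ is a subspace of $V(b)$. Put

$$h(n,m,b)=\dim\big(F^n(b)\cap H_m(b)\big).$$

For $m_0\ll0$, Lemma 5 shows that this is the dimension of the kernel at $b$ of the map of vector bundles

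$$H_m/G_{m_0}\longrightarrow V/(F^n\oplus G_{m_0}).\tag{8}$$

These bundles have ranks $m-m_0$ and $nN-m_0$. In particular, $h$ is upper semicontinuous in $b$.

Say that $H_m$ has property $\mathrm P(\mu)$ if, for all $n$ and $b$,

$$h(n,m,b)\le\max\Big(0,\ \chi,\ \Big\lfloor\frac{\mu+\chi}{2}\Big\rfloor\Big),\qquad\text{where }\chi=m-nN.$$

Every $G_m$ has property $\mathrm P(g+1)$. Indeed, in this case $h=h^0(E)$ for $E=E_{n,m}|_{C_b}$, and $h^0(E)-h^1(E)=\chi$. The bound is clear if $h^0(E)$ or $h^1(E)$ vanishes. Otherwise it is Clifford's inequality $h^0(E)+h^1(E)\le g+1$. This inequality holds on every integral nodal curve, by Hopf's lemma [ACGH, Chapter III], because the product $H^0(E)\times H^0(\omega\otimes E^{-1})\to H^0(\omega)$ has no zero divisors.

**Lemma 9.** Let $\mu\ge1$. If $H_{m-1}$ and $H_{m+1}$ have property $\mathrm P(\mu)$, then some module $H'_m$ between them, with both quotients invertible, has property $\mathrm P(\mu-1)$.

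*Proof.* We must choose a line subbundle of the rank two bundle $Y=H_{m+1}/H_{m-1}$. For each $n$ put

$$\chi=m-nN,\qquad k=\max\Big(0,\chi,\Big\lfloor\frac{\mu-1+\chi}{2}\Big\rfloor\Big),\qquad h_\pm(b)=h(n,m\pm1,b).$$

The hypothesis gives $h_-\le k$ and $h_+\le k+1$. By semicontinuity, the set

$$Z_n=\{b:\ h_-(b)=k,\ h_+(b)=k+1\}$$

is closed. It is empty if $\chi\le-\mu$, because then $h_+=0$. It is also empty if $\chi\ge\mu$, because then $h_-\le\chi-1<k$. So only finitely many $Z_n$ are nonempty.

For any choice of $H'_m$, the new intersection dimension $h'$ is at most $\min(h_-+1,h_+)$. So $h'\le k$ outside $Z_n$.

For $b\in Z_n$, the image of $F^n(b)\cap H_{m+1}(b)$ in $Y(b)$ is a line $\ell(b)$. We have $h'(b)=k$ as soon as the chosen line differs from $\ell(b)$. The line $\ell(b)$ is the same for all $n$ with $b\in Z_n$, since the spaces $F^n(b)$ are nested. It remains to find a line subbundle of $Y$ that avoids $\ell(b)$ for every $b\in\bigcup Z_n$.

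Suppose some $Z_n$ is all of $B$. Then the maps (8) for $m-1$ and $m+1$ have constant rank, so $\ell$ is a line subbundle of $Y$. Since $B$ is affine, $\ell$ has a complement, and we choose it.

Otherwise $\bigcup Z_n$ is finite, since $B$ is a curve. Split $Y=Y_1\oplus Y_2$ into line bundles. By the Chinese remainder theorem, a homomorphism $Y_1\to Y_2$ can take prescribed values at finitely many points. Choose one whose graph avoids the lines $\ell(b)$, and take that graph. ∎

Start with $H=G$. In round $j=1,\dots,g+1$, use Lemma 9 to replace all $H_m$ with $m\equiv g-j\pmod2$. By induction, after round $j$ the flag has width $j$, and the terms just replaced have property $\mathrm P(g+1-j)$.

After round $g$, all even terms therefore have property $\mathrm P(1)$. After round $g+1$, all terms do.

If $H_{nN}$ has property $\mathrm P(1)$, then $h(n,nN,b)=0$ for all $b$. The map (8) for $m=nN$ is then a fibrewise injective map between bundles of equal rank. So it is an isomorphism, and $V=H_{nN}\oplus F^n$.

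Apply Lemma 6 to $U_n=H_{nN}$. If $N$ is even, stopping after round $g$ gives defect $\le g$. For any $N$, stopping after round $g+1$ gives defect $\le g+1$. If $N\ge2g$, Theorem 1 gives defect $\le g$. Lemma 7 supplies the dual bases.

### 5.2. The lower bound

A constant family on a curve from Theorem 3(1) needs defect at least $g$. It remains to exclude defect $g$ when $N$ is odd and $N<2g$. Put $k=2g-N$, which is odd and positive.

Take the curve $y^2=x^{2g+1}+1$, with $Q$ its point at infinity, so that $\omega\cong\mathcal O((2g-2)Q)$. Put $b=(-1,0)$ and $b'=(0,1)$. Let $P_2,\dots,P_N$ be fixed pairs of conjugate points, all distinct and different from $b$, $b'$ and $Q$.

Let $P_1$ move over the complement $B$ of $\{Q,P_2,\dots,P_N\}$. The form $dx/y$ supplies the required 1-jets. On every fibre, $S-NQ\sim P_1-Q$.

The functions $x+1$ and $y-1$ show that $2(b-Q)\sim0$ and $(2g+1)(b'-Q)\sim0$. Take $n=\lambda+2g+2$. Then

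$$E_{n,\,nN-g+k}|_{C_b}\cong\mathcal O((k-1)Q),\qquad \omega\otimes E^{-1}_{n-1,\,nN-g}|_{C_{b'}}\cong\mathcal O((k-1)Q).$$

This bundle has the $(k+1)/2$ independent sections $1,x,\dots,x^{(k-1)/2}$. If a basis of defect $\le g$ existed, Lemma 8 with $d=1$ would give $k+1\le k$. ∎

## 6. The global KZ equations on stable curves

We finish by showing that the global operator formula of [SS1, SS2] remains valid with the new bases. The resulting projective connection is the known one [TUY, L], and the flatness argument follows the ideas of these papers. What is new is its expression in almost-graded bases, with regular coefficients, around every stable curve.

Take a marked family with all $(C_b,S)$ stable and $B$ smooth. Assume that the singular fibres lie over a normal crossing divisor $\Delta$. Assume also that each node has the local form $xy=u$, where $u$ defines a branch of $\Delta$. The étale charts of §1.2 have these properties. Let $\Sigma$ be given by Theorem 2 with $S_I=S$.

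Let $X$ be a logarithmic vector field on $B$. Since $C\setminus Q$ and $C\setminus S$ are affine, $X$ has a logarithmic lift $X^+$ on $C\setminus Q$ that is tangent to $S$, and a logarithmic lift $X^-$ on $C\setminus S$. They are unique up to $\mathcal L(-S)$ and $\mathcal L_-$ respectively. By Theorem 2 there is exactly one choice with

$$l_X:=X^--X^+\in\Sigma.$$

This choice is $R$-linear in $X$, and $l_X$ represents the Kodaira–Spencer class of $X$.

Let $\mathfrak g$ be a simple Lie algebra with normalized invariant form, dual bases $u_i,u^i$ and dual Coxeter number $h^\vee$. Fix a level $c\ne-h^\vee$. The operators $x(f)$, for $x\in\mathfrak g$ and $f\in\mathcal A$, obey

$$[x(f),y(h)]=[x,y](fh)+c\,(x|y)\,\langle h,df\rangle.$$

Let $W_1,\dots,W_N$ be highest weight $\mathfrak g$-modules, for example Verma modules. Let $M$ be induced from $M^{\rm top}=R\otimes W_1\otimes\dots\otimes W_N$, on which $\mathfrak g\otimes F^0$ acts by evaluation at the $P_p$.

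The derivation $X^+$ is compatible with residues and with evaluation along $S$. It therefore induces an operator $\partial_X$ on $M$, which acts as $X\otimes1$ on $M^{\rm top}$ and satisfies $[\partial_X,x(f)]=x(X^+f)$.

Put $q(f,h)=\sum_iu_i(f)u^i(h)$. For $l\in\mathcal L$ define

$$T[l]=-\frac{1}{2(c+h^\vee)}\sum_{n,p,m,p'}\langle l,\omega^{n,p}\omega^{m,p'}\rangle\,{:}\,q(A_{n,p},A_{m,p'})\,{:}\,,$$

where normal ordering puts the higher degree on the right. The coefficients lie in $R$. By (K1) and (K2), they vanish unless $n+m$ lies in a bounded interval depending on $l$. So the sum is finite on each vector of $M$.

**Corollary 10.** The operators $\nabla_X=\partial_X+T[l_X]$ induce a projectively flat logarithmic connection on the coinvariants $M/(\mathfrak g\otimes\mathcal A_-)M$ over all of $B$. Up to a scalar 1-form, this connection does not depend on the KN bases or on $\Sigma$.

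*Proof.* Here "scalar" means multiplication by an element of $R$. Note that $q(f,h)-q(h,f)$ is a scalar. We first prove three facts.

**(a)** *We have $[T[l],x(f)]=x(l\cdot f)$.*

Laurent expansion identifies $\mathcal A/F^k$ with $\bigoplus_pR((z_p))/z_p^kR[[z_p]]$. By the Poincaré–Birkhoff–Witt theorem, $M$ is therefore $R$ tensored with the usual induced modules at the $N$ points. The local Sugawara operator of $l$ satisfies (a) [KR], so it suffices to show that it differs from $T[l]$ by a scalar.

For $k\ge1$ let $M_k\subset M$ be the submodule killed by $\mathfrak g\otimes F^k$. Modulo scalars, $q(f,h)|_{M_k}$ is symmetric and depends only on the classes of $f$ and $h$ modulo $F^k$. Up to the common prefactor, both Sugawara operators come from the same tensor in $(\mathcal A/F^k)^{\otimes2}$. It is the tensor whose pairing with $\eta\otimes\eta'$ is $\langle l,\eta\eta'\rangle$, for all forms $\eta,\eta'$ with poles of order at most $k$ along $S$.

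So the two operators differ by a scalar on $M_k$. This scalar is determined on $M^{\rm top}$, hence is independent of $k$. Since $M=\bigcup M_k$, this proves (a).

**(b)** *An $R$-linear endomorphism of $M$ that commutes with all $x(f)$ is a scalar.*

Such a map preserves each $M_k$. So it commutes with all local currents, and hence with the sum of the local Sugawara operators $L_0$. It therefore preserves the lowest eigenspace $M^{\rm top}$, and within it the rank one highest weight space of $\mathfrak g^{\oplus N}$. That space generates $M$.

**(c)** *For $v\in\mathcal L_-$, the operator $T[v]$ acts on the coinvariants as a scalar.*

Choose $t_0$ with $U_{-t_0}\subset\mathcal A_-$. Terms of $T[v]$ with $\min(n,m)<-t_0$ have their left factor in $\mathfrak g\otimes\mathcal A_-$, so they can be dropped. Only finitely many terms remain. Up to a scalar and the prefactor, their sum is $q(\tau)$, where

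$$\tau=\sum_{n,m\ge-t_0}\ \sum_{p,p'}\langle v,\omega^{n,p}\omega^{m,p'}\rangle\,A_{n,p}\otimes A_{m,p'}.$$

Let $\eta,\eta'\in V^1$ be regular along $Q$. They are orthogonal to the omitted basis elements. So by duality, $\tau$ pairs with $\eta\otimes\eta'$ to give $\langle v,\eta\eta'\rangle$, which vanishes by the residue theorem.

The module $\mathcal A/\mathcal A_-$ is the union of the finitely generated projective modules of principal parts of bounded order along $Q$. Forms regular along $Q$ surject onto the dual of each of them. Hence $\tau\in\mathcal A_-\otimes\mathcal A+\mathcal A\otimes\mathcal A_-$. Moving the factors from $\mathcal A_-$ to the left changes $q(\tau)$ only by a scalar. This proves (c).

By (a), $[\nabla_X,x(f)]=x(X^-f)$. Since $X^-$ preserves $\mathcal A_-$, the connection descends to the coinvariants.

Its curvature $\Omega=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is $R$-linear and satisfies $[\Omega,x(f)]=x(v\cdot f)$, where

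$$v=[X^-,Y^-]-[X,Y]^-\in\mathcal L_-.$$

By (a) and (b), $\Omega-T[v]$ is a scalar. By (c), $\Omega$ is a scalar on the coinvariants.

It remains to check independence of the choices. Changing the bases changes each $T[l]$ by a scalar, by the proof of (a). Changing $\Sigma$ changes $X^+$ by some $v_+\in\mathcal L(-S)$ and $X^-$ by some $v_-\in\mathcal L_-$. By (a) and (b), $\partial_X$ then changes by $T[v_+]$ plus a scalar. So $\nabla_X$ changes by $T[v_-]$ plus a scalar, and (c) applies. ∎
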